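\documentclass[a4paper,12pt]{article}
\usepackage[hscale=0.8,vscale=0.8,centering]{geometry}
\usepackage{amsmath,amssymb,amsthm,bm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{example}[theorem]{Example}

\newcommand{\floor}[1]{\lfloor#1\rfloor}
\newcommand{\ceil}[1]{\lceil#1\rceil}
\newcommand{\one}{\bm{1}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\U}{\mathrm{U}}
\newcommand{\C}{\mathrm{C}}
\newcommand{\lIC}{\underline{\mathrm{IC}}}
\newcommand{\uIC}{\overline{\mathrm{IC}}}
\newcommand{\lG}{\underline{\Gamma}}
\newcommand{\uG}{\overline{\Gamma}}
\DeclareMathOperator{\dec}{dec}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\wt}{wt}

\title{Intrinsic Capacity via the Expected Rank}
\author{Claude}
\date{Autonomous unpublished manuscript}

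\begin{document}
\maketitle

\begin{abstract}
A discrete channel can be realized by drawing a deterministic channel at
random, usually in many ways. Yang, Xu, Chen, and Zhang bounded the
smallest and the largest capacities that result when the draw is
revealed, and determined them in several binary cases. We give a short,
self-contained proof of their main theorems. The union bound limits the
expected rank of the deterministic channel, and one rounding of a flow
attains this limit with a rank that takes at most two consecutive
values. The same argument gives a closed formula, valid for all finite
alphabets, for the upper intrinsic capacity with the state known at both
ends.
\end{abstract}

\section{Introduction}

The transition matrix of a channel specifies the law of the output for
each input separately. It does not say how the outputs for different
inputs are related. A model that supplies this information is a random
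map from inputs to outputs, called an intrinsic state in \cite{YXCZ}.
If both ends know the map, the capacity is the expected logarithm of its
rank, the number of outputs it can produce. The infimum and the supremum
over all models are the lower and the upper intrinsic capacities.

For instance, let $W$ have three inputs and let every row be
$(\frac12,\frac14,\frac14)$. One model draws a single output and assigns
it to all inputs, so its capacity is zero. Another draws one of the lists
\[
(1,2,3),\qquad(1,1,2),\qquad(1,1,3)
\]
with probabilities $\frac12,\frac14,\frac14$ and assigns its entries to
the inputs in uniformly random order. Its capacity is
$\frac12(1+\log3)$, and no model does better. Indeed, by the union bound
the three outputs lie in the range of the map with probabilities at most
$1,\frac34,\frac34$, so the expected rank is at most $\frac52$. Since the
logarithm is concave, an even split between ranks $2$ and $3$ is then the
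best possible. We show that this reasoning is exact for every channel.

The main results of \cite{YXCZ} are its Theorems~3.3--3.5 and
Proposition~3.6.\footnote{Numbers and comparisons refer to the arXiv
version of \cite{YXCZ}. The full text of the journal version was not
consulted.} There, the theorem on the upper capacity with the state at
both ends is obtained by studying an unknown optimal model. The proof
uses attainment at a vertex (Theorem~A.1), an optimality criterion for
supports (Propositions~4.1 and~4.3), an exchange argument
(Proposition~4.6), a generalized Birkhoff--von Neumann theorem
(Theorem~4.7), and three results on rank probabilities
(Propositions~4.8--4.10). This note makes three contributions.

1) We prove all four main results by constructing an optimal model
directly. Vertex attainment, the support criterion, and the exchange
argument drop out. The generalized Birkhoff--von Neumann theorem becomes
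a corollary of the construction (Theorem~\ref{birkhoff}).

2) We show that the bounds on the lower capacity need no theorem of
Birkhoff type, although \cite{YXCZ} uses one. Jensen's inequality gives a
bound at least as strong, and no decomposition has to be chosen with care
once the constant maps have been split off (Theorem~\ref{lower}).

3) We determine the upper capacity with the state at both ends for every
channel (Theorem~\ref{exact}). In \cite{YXCZ} it is in general only
bounded, and we know of no earlier statement of the formula.

The tools are classical. Rounding a flow along cycles is the standard
proof of flow integrality; see Hoffman and Kruskal \cite{HK} for
integrality and Gandhi et al.\ \cite{GKPS} for randomized rounding. The
particular rounding we need is an instance of the bihierarchy theorem of
Budish, Che, Kojima, and Milgrom \cite{BCKM}, and the proof of
\cite[Theorem~4.7]{YXCZ} also perturbs along paths and cycles. We prove
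the rounding in full and claim no novelty for it. Some such step is
unavoidable, because Theorem~\ref{upper}(d) for doubly stochastic
matrices amounts to the Birkhoff--von Neumann theorem. Splitting off the
constant maps is Doeblin's construction. It is used in \cite{YXCZ}, and
Makur and Singh \cite{MS} treat it as a maximal coupling and also study
the \emph{smallest} expected rank. Our treatment of the encoder-only and
decoder-only cases follows the idea of \cite{YXCZ}. The simplification
comes from working with the expected rank and rounding the rank itself.

Sections~\ref{notations} and~\ref{results} contain the notation and the
statements, and Section~\ref{proofs} contains all the proofs. Two
examples are left to the appendix.

\section{Notations}\label{notations}

We mostly keep the symbols of \cite{YXCZ}.

\begin{center}
\begin{tabular}{rl}
$x\wedge y$, $(x)_+$ & $\min\{x,y\}$ and $\max\{x,0\}$.\\
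$\floor{x}$, $\ceil{x}$ & Floor and ceiling, taken entrywise for vectors.\\
$\supp(x)$, $\wt(x)$ & The set of indices with $x_j\ne0$, and its size.\\
$\one$ & The all-one row vector; $\one W$ lists the column sums of $W$.\\
$1\{A\}$ & The indicator of the event $A$.\\
$I(\mu,V)$ & Mutual information across a channel $V$ with input law $\mu$.\\
$\C(V)$ & The capacity $\max_\mu I(\mu,V)$. Logarithms are binary.
\end{tabular}
\end{center}

\section{Definitions and Main Results}\label{results}

Fix a channel $W$, that is, an $m\times n$ stochastic matrix, with
$m,n\ge2$. Let $\mathcal D$ be the set of zero-one stochastic matrices of
this size, viewed also as maps from inputs to outputs. The rank of such a
matrix is the number of its nonzero columns. The matrices of rank one are
the constant maps $\U_1,\dots,\U_n$, where $\U_j$ sends every input to
$j$.

A \emph{decomposition} of $W$ is the law $\lambda$ of a random
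$D\in\mathcal D$ with $\E D=W$. The set $\dec(W)$ of decompositions is
nonempty, since the rows of $D$ may be drawn independently. Write
$R=\rank(D)$. The capacities with $D$ known causally at both ends, at the
decoder only, and at the encoder only are \cite[Chapter~7]{EK}
\[
\C_{11}(\lambda)=\E\log R,\qquad
\C_{01}(\lambda)=\max_\mu\E\,I(\mu,D),\qquad
\C_{10}(\lambda)=\C(V^\lambda).
\]
Here $V^\lambda$ is Shannon's strategy channel \cite{Sh}: its inputs are
the maps $u\colon\mathcal D\to\{1,\dots,m\}$, and
$V^\lambda_{u,j}=\Prob(D(u(D))=j)$. As in \cite{YXCZ}, we take these
formulas as definitions. For $f\in\{11,01,10\}$, let $\lIC_f(W)$ and
$\uIC_f(W)$ be the infimum and the supremum of $\C_f$ over $\dec(W)$. Let
$\lG_W(r)$ and $\uG_W(r)$ be the minimum and the maximum of $\Prob(R=r)$
over $\dec(W)$.

The results are stated in terms of
\[
c_j=\sum_i W_{i,j},\qquad \alpha_j=\min_i W_{i,j},
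\]
\[
\rho=\rho(W)=\sum_j(c_j\wedge1),\qquad
\sigma=\Bigl(\max_j c_j-m+1\Bigr)_+,\qquad
\tau=\sum_j\alpha_j.
\]
Since $\sum_jc_j=m$, we have $1\le\rho\le m\wedge n$. If $\tau<1$, we
also use the channel
\[
W'=\frac{W-\sum_j\alpha_j\U_j}{1-\tau}.
\]

\begin{theorem}\label{exact}
With $k=\floor{\rho}$,
\[
\uIC_{11}(W)=\log k+(\rho-k)\log\frac{k+1}{k}.
\]
\end{theorem}

The next four statements are the main results of \cite{YXCZ}. The bound
involving $\rho(W')$ is an addition, and Theorem~\ref{upper}(c) is stated
without a restriction on $W$.

\begin{theorem}[{\cite[Theorem~3.3]{YXCZ}}]\label{lower}
We have $\uG_W(1)=\tau$. If $\tau=1$, then $\lIC_{11}(W)=0$. If $\tau<1$,
then
\[
1-\tau\le\lIC_{11}(W)\le(1-\tau)\log\rho(W')\le(1-\tau)\log\gamma',
\]
where $a'=\floor{\one W'}$ and
$\gamma'=\bigl(m+\wt(a')-\sum_ja'_j\bigr)\wedge n$.
If $m=2$ or $n=2$, then $\lIC_{11}(W)=1-\tau$.
\end{theorem}

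\begin{theorem}[{\cite[Theorem~3.4]{YXCZ}}]\label{upper}
Let $a=\floor{\one W}$, $b=\ceil{\one W}$, $o=m\wedge n$, and
$\gamma=\wt(a)+\bigl(m-\sum_{j\in\supp(a)}b_j\bigr)_+$.
\begin{itemize}
\item[(a)] $\lG_W(1)=\sigma$.
\item[(b)] If $\sigma>0$ or $m=2$ or $n=2$, then $\uIC_{11}(W)=1-\sigma$.
\item[(c)] $\log\gamma\le\uIC_{11}(W)\le\log(o-1)+\uG_W(o)\log\frac{o}{o-1}$.
\item[(d)] If $\one W\le\one$, then $\uIC_{11}(W)=\log m$.
If $\one W\ge\one$, then $\uIC_{11}(W)=\log n$.
\end{itemize}
\end{theorem}

\begin{theorem}[{\cite[Theorem~3.5]{YXCZ}}]\label{encoder}
For $n=2$,
\[
\lIC_{10}(W)=\C(W),\qquad
\uIC_{10}(W)=\C\left(\begin{pmatrix}1&0\\ \sigma&1-\sigma\end{pmatrix}\right).
\]
\end{theorem}

\begin{proposition}[{\cite[Proposition~3.6]{YXCZ}}]\label{decoder}
For $m=2$, the functions $\C_{01}$ and $\C_{11}$ agree on $\dec(W)$.
Hence $\lIC_{01}(W)=1-\tau$ and $\uIC_{01}(W)=1-\sigma$.
\end{proposition}

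\begin{example}
The channel
\[
W=\begin{pmatrix}0.3&0.3&0.4\\0.2&0.5&0.3\\0.4&0.1&0.5\end{pmatrix}
\]
has column sums $0.9,0.9,1.2$, so $\rho=2.8$ and
$\uIC_{11}(W)=0.2+0.8\log3$. This agrees with the value found by linear
programming in \textnormal{\cite[Example~C.2]{YXCZ}}.
\end{example}

\section{Proofs of Main Results}\label{proofs}

Given a decomposition, let $N_j=(\one D)_j$ be the number of inputs sent
to $j$, so that $\E N_j=c_j$. Split the outputs into
$H=\{j\colon c_j\ge1\}$ and $L=\{j\colon c_j<1\}$, and put
\[
S=\sum_{j\in L}N_j,\qquad s=\E S=\sum_{j\in L}c_j.
\]
Then $\rho=|H|+s$ and $R=\sum_j(N_j\wedge1)\le|H|+S$. Therefore every
decomposition satisfies
\begin{equation}\label{mean}
\E R\le\rho.
\end{equation}

\subsection{$\lIC_{11}(W)$ and $\uIC_{11}(W)$}

We begin with a decomposition that attains \eqref{mean} and keeps the
rank as close to $\rho$ as an integer can be.

\begin{proposition}\label{rounding}
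There is a $\lambda^*\in\dec(W)$ under which, with probability one,
\begin{equation}\label{balanced}
\floor{c_j}\le N_j\le\ceil{c_j}\ \text{ for all $j$},\qquad
R=|H|+S\in\{\floor{\rho},\ceil{\rho}\}.
\end{equation}
In particular, $\E R=\rho$ under $\lambda^*$.
\end{proposition}

\begin{proof}
Form a directed graph whose nodes are the inputs $i$, the outputs $j$,
and two further nodes $p,q$. Its edges $e$ and their weights $x_e$ are
\[
i\xrightarrow{\ W_{i,j}\ }j,\qquad
j\xrightarrow{\ c_j\ }p\ \ (j\in L),\qquad
j\xrightarrow{\ c_j\ }q\ \ (j\in H),\qquad
p\xrightarrow{\ s\ }q.
\]
The net outflow is $1$ at each input, $-m$ at $q$, and $0$ elsewhere. Let
$Q$ be the polytope of all weightings $y$ that have these net outflows
and satisfy $\floor{x_e}\le y_e\le\ceil{x_e}$ on every edge.

Suppose that $y\in Q$ has a non-integer weight. The net outflows are
integers, so no node meets exactly one edge of non-integer weight. These
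edges therefore contain a cycle, ignoring directions. Go around the
cycle, adding $\epsilon$ on edges traversed forwards and subtracting it
on edges traversed backwards. The result lies in $Q$ for all small
$\epsilon$ of either sign, so $y$ is not a vertex of $Q$. Since $x\in Q$
is a convex combination of vertices, it is the mean of a random integer
point $y\in Q$.

The weights of $y$ on the edges $i\to j$ form a matrix $D\in\mathcal D$
with $\E D=W$. By conservation of flow, the edges leaving $j$ and $p$
carry $N_j$ and $S$. Thus $\floor{c_j}\le N_j\le\ceil{c_j}$ and
$\floor{s}\le S\le\ceil{s}$. In particular, $N_j\ge1$ on $H$ and
$N_j\le1$ on $L$, so $R=|H|+S$. Finally, $\rho=|H|+s$ gives the remaining
claims.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{exact}]
Let $\ell$ be the increasing affine function that agrees with $\log$ at
$k$ and $k+1$. By concavity, $\log r\le\ell(r)$ for every positive
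integer $r$. Hence \eqref{mean} gives
\[
\E\log R\le\ell(\E R)\le\ell(\rho)
\]
for every decomposition. Both inequalities are equalities under
$\lambda^*$, and $\ell(\rho)$ is the stated value.
\end{proof}

For the lower capacities we use a second decomposition $\lambda^\circ$.
It chooses each $\U_j$ with probability $\alpha_j$, and with the
remaining probability $1-\tau$ it draws from an arbitrary
$\lambda'\in\dec(W')$. (If $\tau=1$, then $W=\sum_j\alpha_j\U_j$ and there
is no remainder.) The two decompositions give the constant maps their
extreme weights.

\begin{proposition}\label{constants}
For every $\lambda\in\dec(W)$ and every $j$,
\[
(c_j-m+1)_+\le\lambda(\U_j)\le\alpha_j.
\]
All the left bounds are attained by $\lambda^*$, and all the right bounds
by $\lambda^\circ$. At most one of the left bounds is positive.
\end{proposition}

\begin{proof}
For every $i$ we have $(N_j-m+1)_+=1\{D=\U_j\}\le D_{i,j}$. Taking
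expectations gives both bounds. Under $\lambda^*$, either $N_j\le m-1$
always or $N_j\ge m-1$ always, so the expectation commutes with
$(\cdot)_+$ and the left bound is attained. By construction,
$\lambda^\circ(\U_j)\ge\alpha_j$. Two column sums cannot both exceed
$m-1$, because $\sum_jc_j=m\le2(m-1)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{lower}]
Summing the right bounds of Proposition~\ref{constants} gives
$\uG_W(1)=\tau$. Hence $\E\log R\ge\Prob(R\ge2)\ge1-\tau$ for every
decomposition. If $\tau=1$, then $\C_{11}(\lambda^\circ)=0$. Otherwise,
Jensen's inequality and \eqref{mean}, applied to $W'$, give
\[
\C_{11}(\lambda^\circ)=(1-\tau)\,\C_{11}(\lambda')\le(1-\tau)\log\rho(W').
\]
Summing the inequality $t\wedge1\le t-\floor{t}+1\{t\ge1\}$ over the
column sums $t$ of $W'$ yields $\rho(W')\le m-\sum_ja'_j+\wt(a')$. Also
$\rho(W')\le m\wedge n$. Thus $\rho(W')\le\gamma'$, and the lower and the
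upper bounds coincide when $m\wedge n=2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{upper}]
(a) Sum the left bounds of Proposition~\ref{constants}. This also shows
that $\Prob(R=1)=\sigma$ under $\lambda^*$.

(b) Under $\lambda^*$ the rank takes at most two consecutive values. If
$\sigma>0$, one of them is $1$, so $R\le2$. The same bound is trivial if
$m\wedge n=2$. As $\lambda^*$ is optimal by the proof of
Theorem~\ref{exact}, we get $\uIC_{11}(W)=\Prob(R=2)=1-\sigma$.

(c) We have $H=\supp(a)$. By \eqref{balanced}, under $\lambda^*$,
\[
R=\wt(a)+\Bigl(m-\sum_{j\in H}N_j\Bigr)_+\ge\gamma.
\]
For the upper bound, take expectations in
$\log R\le\log(o-1)+1\{R=o\}\log\frac{o}{o-1}$.

(d) Here $\rho=m$ and $\rho=n$, respectively, and Theorem~\ref{exact}
applies.
\end{proof}

The following by-product of \cite{YXCZ} was not needed above, but it
comes with the construction.

\begin{theorem}[{\cite[Theorem~4.7]{YXCZ}}]\label{birkhoff}
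For any integer vectors $a\le b$, the channels $W$ with
$a\le\one W\le b$ form a convex set whose vertices are precisely its
deterministic members.
\end{theorem}

\begin{proof}
The set is defined by linear constraints. By \eqref{balanced},
$\lambda^*$ expresses each member as a mixture of deterministic members.
Conversely, a deterministic member is a vertex of the cube
$[0,1]^{m\times n}$, and hence of the set.
\end{proof}

\subsection{$\lIC_{10}(W)$ and $\uIC_{10}(W)$}

\begin{proof}[Proof of Theorem~\ref{encoder}]
Call the smallest interval containing the first column of a binary-output
channel its \emph{span}. If the span of $V$ lies in that of $V'$, each row
of $V$ is a mixture of rows of $V'$. Then $V=KV'$ for a stochastic matrix
$K$, and $\C(V)\le\C(V')$ by data processing. So capacity is a
nondecreasing function of the span.

An encoder that knows $D$ can produce either output unless $D$ is
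constant. The span of $V^\lambda$ is therefore
$[\lambda(\U_1),1-\lambda(\U_2)]$. By Proposition~\ref{constants}, the
smallest such interval is $[\alpha_1,1-\alpha_2]$, attained by
$\lambda^\circ$, and this is the span of $W$. The largest is $[\sigma,1]$
or $[0,1-\sigma]$, attained by $\lambda^*$. Up to exchanging the two
outputs, this is the span of the $2\times2$ matrix in the statement.
\end{proof}

\subsection{$\lIC_{01}(W)$ and $\uIC_{01}(W)$}

\begin{proof}[Proof of Proposition~\ref{decoder}]
We always have $I(\mu,D)\le\log\rank(D)$. For $m=2$, the uniform $\mu$
gives equality for every $D$, so $\C_{01}=\C_{11}$. The two values follow
from Theorems~\ref{lower} and~\ref{upper}(b).
\end{proof}

\section{Conclusion}

The main theorems of \cite{YXCZ} follow from the bound $\E R\le\rho$ and
two decompositions, one that rounds the rank and one that splits off the
constant maps. The first also shows that $\uIC_{11}(W)$ depends on $W$
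only through the number $\rho(W)$. The method does not determine
$\lIC_{11}(W)$ for general alphabets, and it leaves the one-sided
capacities open outside the binary cases treated above.

\appendix
\section{Two Examples}

\begin{example}
Both bounds of Theorem~\ref{upper}(c) can be strict. For the channel of
the introduction, $\gamma=2$ and $\rho=\frac52$. Moreover,
$\uG_W(3)=\frac34$: rank $3$ requires $N_2\ge1$, and the value is attained
by mixing a uniform permutation and $\U_1$ with weights $\frac34$ and
$\frac14$. The lower bound, the true value, and the upper bound are
\[
1,\qquad 1+\tfrac12\log\tfrac32,\qquad 1+\tfrac34\log\tfrac32.
\]
\end{example}

\begin{example}
Rounding only the column sums, as in Theorem~\ref{birkhoff}, need not give
an optimal decomposition. Let $W$ be the average of two deterministic
$4\times4$ channels with column sums $(2,2,0,0)$ and $(1,1,1,1)$. Each of
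them rounds $\one W=(\frac32,\frac32,\frac12,\frac12)$, yet this
decomposition has $\C_{11}=\frac32$, whereas $\rho=3$ and
$\uIC_{11}(W)=\log3$. The edge $p\to q$ in Proposition~\ref{rounding} is
what prevents this loss.
\end{example}

\end{document}
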